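\documentclass{amsproc}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cf}{cf}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\B{\mathsf{B}}
\def\I{\mathcal{I}}
\def\Y{\mathcal{Y}}
\def\r{{\restriction}}

\begin{document}

\title{Baer's problem is independent of Whitehead's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In G\"odel's universe a torsion-free group $G$ and a torsion group $T$ satisfy $\Ext(G,T)=0$ exactly when $G$ is filtered by countable torsion-free groups with the same property. We characterize the classes of countable torsion groups for which this solution of Baer's problem can be correct in a model of set theory. Every such class occurs both with and without non-free Whitehead groups. In particular, all Whitehead groups can be free while some non-free $G$ satisfies $\Ext(G,T)=0$ for all countable torsion groups $T$.
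\end{abstract}

\maketitle

\section{Introduction}

In 1936 Baer \cite{B} asked for all pairs of a torsion-free group $G$ and a torsion group $T$ with $\Ext(G,T)=0$, and he found them for countable $G$. Griffith \cite{G} showed that only free groups $G$ are paired with every $T$. For fixed $T$ there is an obvious sufficient condition: $G$ is the union of a continuous chain whose factors are countable, torsion-free and pass Baer's test. Let $\B(T)$ be the statement that this condition is also necessary. With $\Z$ in place of $T$ we get the statement $\B(\Z)$ that all Whitehead groups are free. All these statements hold if $V=L$ (see \cite{Sh1} and \cite[XII.1]{EM}). On this basis Str\"ungmann \cite{St} and Shelah and Str\"ungmann \cite{SS} described, in $L$, the classes of torsion groups paired with a given $G$. On the other hand, Eklof and Shelah \cite{ES1} found a model in which all these statements fail, apart from the trivial ones with $T$ cotorsion.

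The problems of Baer and Whitehead have been studied side by side at least since Rotman \cite{R}, and the same set-theoretic hypotheses are used to decide both. One may therefore ask whether they are one problem in disguise, and what can happen between the two extreme models. We answer both questions. For groups $G$ of size $\aleph_1$ the problems are indeed equivalent. In general neither decides the other, and Baer's problem itself falls apart into continuum many independent ones. We prove that a class of countable torsion groups is the class of all countable $T$ satisfying $\B(T)$ in some forcing extension of $L$ with the same reals if and only if it obeys a few elementary closure conditions. Moreover, $\B(\Z)$ may be prescribed at the same time. For example, every ideal of sets of primes containing the finite sets can be the collection of those $P$ for which $\B(\bigoplus_{p\in P}\Z(p))$ holds. This parallels the realization of ideals by single groups in \cite{SS}, but here all groups $G$ have to be controlled at once.

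The closest earlier separation results known to us distinguish uniformization properties of ladder systems on $\omega_1$. They separate Whitehead groups from $\aleph_1$-coseparable groups \cite{Sh3} and from hereditarily separable groups \cite{EMS}. Since Baer's and Whitehead's problems agree in size $\aleph_1$, we need a different mechanism. Our groups have size $\aleph_3$ and come from a $\lambda$-system of height three, as in \cite[VII.3]{EM} and \cite{ES2}. Their splitting problem asks for three functions with a prescribed sum. We show that a solution for one coefficient group can produce a solution for another only through a continuous homomorphism between the corresponding completions.

Section 2 contains the restrictions provable in $ZFC$. In Section 3 we construct the groups and a forcing which splits their extensions. It is a variant of Shelah's uniformization forcing \cite{Sh2}. Section 4 shows which extensions the forcing cannot split, and Section 5 gives the characterization.

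Group always means abelian group. Our references for notation and standard facts are \cite{Fu}, \cite{EM} and \cite{Ke}. ``Almost all'' means all but finitely many.

\section{The reduction}

Let $\Pi$ be the set of primes and $B_p=\bigoplus_{n\ge1}\Z(p^n)$. For $f:\Pi\to\omega+1$ put $T_f=\bigoplus_p\Z(p)^{(f(p))}$, and let $f|P$ agree with $f$ on $P$ and vanish elsewhere. For $P\subseteq\Pi$ put $T_P=\bigoplus_{p\in P}\Z(p)$. If $T$ is a torsion group with primary components $T_{(p)}$, let
\[ u(T)=\{p:\text{the reduced part of $T_{(p)}$ is unbounded}\},\qquad f_T(p)=\dim T/pT. \]
A basic subgroup of $T$ is an epimorphic image of $T$ \cite[Theorem 36.1]{Fu}. Hence $T$ maps onto $B_p$ for $p\in u(T)$, and onto a countable group $T^\circ$ with $u(T^\circ)=u(T)$ and $\supp f_{T^\circ}=\supp f_T$. Recall that $\Ext(G,N)=0$ is inherited by subgroups of $G$ and by epimorphic images of $N$.

A \emph{coefficient group} $N$ is either $\Z$ or a torsion group. A group is \emph{$N$-filtered} if it is the union of a continuous chain, starting with $0$, whose factors $C$ are countable, torsion-free and satisfy $\Ext(C,N)=0$. The statement $\B(N)$ says that every torsion-free $G$ with $\Ext(G,N)=0$ is $N$-filtered.

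A sequence $\bar q=\langle q_m:m<\omega\rangle$ of primes is \emph{relevant} for a torsion group $N$ if it is constant with value in $u(N)$, or one-to-one with values in $\supp f_N$. For $\Z$ all constant and all one-to-one sequences are relevant. Put $q^{(m)}=q_0\cdots q_{m-1}$ and $\widehat N_{\bar q}=\varprojlim N/q^{(m)}N$, and define homomorphisms on $N^\omega$ by
\[ \pi(a)=\sum_m q^{(m)}a_m\in\widehat N_{\bar q},\qquad \partial(a)=\langle q_ma_{m+1}-a_m:m<\omega\rangle\in N^\omega. \]
Then $\pi$ is continuous and onto, $\pi\partial(a)=-a_0$, and $\partial(N^\omega)\supseteq N^{(\omega)}$. If $N$ is countable and $\bar q$ is relevant, then $\widehat N_{\bar q}$ is an uncountable Polish group, so $\partial(N^\omega)\ne N^\omega$. An \emph{obstruction} for $N$ in a torsion-free group $G$ consists of a finitely generated $L\subseteq G$ and a relevant $\bar q$ such that $G/L$ contains a copy of $\bigcup_m\Z(q^{(m)})$.

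\begin{lemma}\label{piece}
Let $N$ be a countable coefficient group, $F$ a free group and $F/K'$ a torsion-free quotient with an obstruction $(L,\bar q)$. There are $z_m\in K'$ $(m<\omega)$ and a countable subgroup $E\subseteq\widehat N_{\bar q}$, torsion if $N$ is torsion and finitely generated if $N=\Z$, with the following properties. For $d\in\Hom(K',N)$ write $\rho(d)=\pi\langle d(z_m):m<\omega\rangle$.
\begin{enumerate}
\item If $d$ extends to $F$, then $\rho(d)\in E$.
\item If $F_0\subseteq K'$ is a summand of $F$, then every coset of $E$ contains $\rho(d)$ for some $d$ vanishing on $F_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lift $L$ isomorphically to $\tilde L\subseteq F$. Choose $y_m\in F$ representing generators of the groups $\Z(q^{(m)})$, so that $y_0=0$ and $q_my_{m+1}-y_m=\ell_m+z_m$ with $\ell_m\in\tilde L$ and $z_m\in K'$. Let $E$ consist of the elements $\pi\langle s(\ell_m)\rangle_m$ with $s\in\Hom(\tilde L,N)$. It is an epimorphic image of a finite power of $N$. Part (1) follows from $\pi\partial(a)=-a_0$.

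The subgroup $C\subseteq F/K'$ generated by $L$ and the images of the $y_m$ is presented over $L$ by the independent relators $q_my_{m+1}-y_m-\ell_m$. Since $\Ext(F/K',N)\to\Ext(C,N)$ is onto, every $a\in N^\omega$ has the form
\[ a_m=d(z_m)+q_mb_{m+1}-b_m-s(\ell_m) \]
with $d\in\Hom(K',N)$, $s\in\Hom(\tilde L,N)$ and $b_0=0$. So $\pi(a)\in\rho(d)+E$. Finally, subtract from $d$ its composite with a projection $F\to F_0$ and use (1).
\end{proof}

The next lemma is Baer's criterion \cite{B}, together with Stein's theorem for $N=\Z$.

\begin{lemma}\label{baer}
A countable torsion-free group $C$ satisfies $\Ext(C,N)=0$ for a coefficient group $N$ if and only if it has no obstruction for $N$.
\end{lemma}

\begin{proof}
An obstruction gives $\Ext(C,N)\ne0$ by Lemma \ref{piece}, applied to $N^\circ$ if $N$ is torsion. Suppose there is none. Write $C$ as an increasing union of finitely generated groups $L_n$. Fix $L=L_n$ and let $L_*$ be its pure closure. If $N=\Z$, then $L_*/L$ is finite, so $C$ is free.

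Let $N$ be torsion. For almost all $p$, either $N_{(p)}$ is divisible or $(L_*/L)_{(p)}=0$, and then all maps $\Hom(L_m,N_{(p)})\to\Hom(L,N_{(p)})$ are onto. For each remaining $p$ their images stabilize, because $(L_*/L)_{(p)}$ is finite or $N_{(p)}$ is the sum of a bounded and a divisible group. By the Mittag-Leffler condition, $\Ext(C,N)=\varprojlim^1\Hom(L_n,N)=0$.
\end{proof}

We use the following known facts.

\begin{lemma}\label{tools}
Let $\mathcal C$ be a set of countable groups and $N$ any group.
\begin{enumerate}
\item If $G$ is the union of a continuous chain, starting with $0$, whose factors $C$ satisfy $\Ext(C,N)=0$, then $\Ext(G,N)=0$.
\item If $|G|$ is singular and all subgroups of smaller cardinality have such a chain with factors in $\mathcal C$, then so does $G$.
\item Let $\lambda=|G|$ be regular and uncountable, and $\langle G_\alpha\rangle$ a $\lambda$-filtration of $G$ such that $S=\{\alpha:\Ext(G_{\alpha+1}/G_\alpha,N)\neq0\}$ is stationary. Then $\Ext(G,N^{(\lambda)})\ne0$. If $N$ is countable and $\Diamond(S)$ holds, then $\Ext(G,N)\ne0$.
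\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is Eklof's lemma and (2) is Shelah's singular compactness theorem; see \cite[Chapters 6 and 7]{GT}. The last assertion of (3) follows from \cite[XII.1.15]{EM}. The other one goes back to \cite{EF}. Take a free resolution $\bigoplus K^\alpha\to\bigoplus F^\alpha\to G$ associated with the filtration \cite[XII.1.4]{EM}. For $\alpha\in S$ map $K^\alpha$ into the $\alpha$-th copy of $N$ by a representative of a non-zero element of $\Ext(G_{\alpha+1}/G_\alpha,N)$. An extension to $\bigoplus F^\alpha$ would, for a club of $\alpha$, have $\alpha$-th component zero on $\bigoplus_{\beta<\alpha}F^\beta$. This is impossible for $\alpha\in S$.
\end{proof}

\begin{lemma}[cf.\ \cite{EFS}]\label{sums}
Let $\mathcal N$ be a countable set of coefficient groups and $G$ torsion-free. Then $\Ext(G,N^{(\kappa)})=0$ for all $N\in\mathcal N$ and all $\kappa$ if and only if a single chain shows that $G$ is $N$-filtered for all $N\in\mathcal N$.
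\end{lemma}

\begin{proof}
Lemmas \ref{baer} and \ref{tools}(1) show that the chain suffices. For the converse use induction on $\lambda=|G|$. The countable case is trivial and the singular case is Lemma \ref{tools}(2). Otherwise choose a $\lambda$-filtration by pure subgroups such that $G_{\alpha+1}/G_\alpha$ violates the hypothesis whenever some $G_\beta/G_\alpha$ does. By Lemma \ref{tools}(3), applied to a large $N^{(\kappa)}$, the set of such $\alpha$ is not stationary. Restrict the filtration to a club avoiding it and apply the induction hypothesis to the factors.
\end{proof}

\begin{definition}
For $f,g:\Pi\to\omega+1$ write $f\preceq g$ if there is a positive integer $n$ such that $1\le g(p)\le nf(p)$ for almost all $p\in\supp f$. Here $n\omega=\omega$. A non-empty set $\I$ of such functions is \emph{admissible} if
\begin{enumerate}
\item $f\preceq g\in\I$ implies $f\in\I$;
\item $f|P\in\I$ and $f|(\Pi\setminus P)\in\I$ imply $f\in\I$.
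\end{enumerate}
\end{definition}

\begin{proposition}\label{necessary}
Put $A=\{p:\B(B_p)\}$ and $\I=\{f:\B(T_f)\}$. Then $\I$ is admissible, and a countable torsion group $T$ satisfies $\B(T)$ if and only if $u(T)\subseteq A$ and $f_T\in\I$.
\end{proposition}

\begin{proof}
By Lemma \ref{sums}, $\B(T)$ says that $\Ext(G,T)=0$ implies $\Ext(G,T^{(\kappa)})=0$ for all infinite $\kappa$. So $0\in\I$ and (2) holds. Let $G$ be torsion-free and $L\subseteq G$ free of full rank. For $P\subseteq\Pi$ let $G_P/L$ be the $P$-primary part of $G/L$. Extensions between torsion groups with disjoint sets of primes split, so every torsion group $U$ satisfies
\begin{equation}\label{loc}
\Ext(G_P,U)\cong\Ext\Bigl(G,\bigoplus_{p\in P}U_{(p)}\Bigr).
\end{equation}

Let $f\preceq g\in\I$ and $\Ext(G,T_f)=0$. Let $P$ be the cofinite subset of $\supp f$ on which $1\le g\le nf$. Then $\Ext(G,T_{g|P})=0$, hence $\Ext(G_P,T_g)=0$. By $\B(T_g)$ and \eqref{loc} we get $\Ext(G,T_{g|P}^{(\kappa)})=0$. Up to a bounded summand, $T_f^{(\kappa)}$ is an image of $T_{g|P}^{(\kappa)}$. This proves (1).

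Assume $\B(T)$. If $p\in u(T)$, then $B_p$ and $T_{(p)}$ are images of each other, so \eqref{loc} with $P=\{p\}$ gives $p\in A$. Next let $G'/L$ be the socle of $G/L$. For torsion $U$ put $\bar U=\bigoplus_pU/pU$. Each of $\Ext(G'/L,U)$, $\Ext(G'/L,\bar U)$ and $\Ext(G/L,\bar U)$ is naturally isomorphic to $\prod_p\Hom((G/L)[p],U/pU)$. Factoring out the image of $\Hom(L,U)$, which maps onto $\Hom(L,\bar U)$, gives $\Ext(G',U)\cong\Ext(G,\bar U)$. Since $\bar T=T_{f_T}$, it follows that $f_T\in\I$.

Conversely, suppose $u(T)\subseteq A$, $f_T\in\I$ and $\Ext(G,T)=0$. Apply Lemma \ref{sums} to the images $\bar T$ and $B_p$ $(p\in u(T))$ of $T$. The factors of the resulting chain have no obstruction for $T$.
\end{proof}

In size $\aleph_1$ the two problems cannot be told apart. We use Shelah's theorem that a non-free Whitehead group of size $\aleph_1$ exists if and only if some ladder system on a stationary subset of $\omega_1$ has $2$-uniformization (see \cite{Sh3} and the appendix of \cite{ES2}). The proof below adapts his argument.

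\begin{proposition}\label{aleph1}
The following are equivalent when restricted to groups $G$ of size $\aleph_1$: \textup{(1)} $\B(\Z)$; \textup{(2)} $\B(T)$ for all torsion groups $T$; \textup{(3)} $\B(T_\Pi)$.
\end{proposition}

\begin{proof}
Suppose (2) fails for $G=F/K$ and $T$, where $F$ is free of rank $\aleph_1$. We may replace $T$ by $T^\circ$. Take a continuous $\in$-chain of countable elementary submodels $M_\delta$, indexed by $\delta=M_\delta\cap\omega_1$ and containing bases of $F$ and $K$. For a stationary set $S$ of limit points $\delta$ of the index set, $G/(G\cap M_\delta)$ has an obstruction. Apply Lemma \ref{piece} inside the next model, with $F_0=F\cap M_\delta$ and $K'=K+F_0$. Write $z_{\delta,m}=k_{\delta,m}+w_{\delta,m}$, where $w_{\delta,m}\in F_0$ and $k_{\delta,m}$ involves only basis elements of $K$ outside $M_\delta$. Different $\delta$ involve disjoint sets of basis elements, and every map $K\to T$ extends to $F$. So for any given $y_\delta$ there is $s:F\to T$ with $\pi_\delta\langle s(w_{\delta,m})\rangle_m\in y_\delta+E_\delta$ for all $\delta\in S$.

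Fix $\delta$, list $E_\delta=\{e_i:i<\omega\}$, and let $Y^0$ be the completion in question. Recursively put
\[ D_n=\Bigl\{e_i+\sum_{j<n}\epsilon_jt_j:i\le n,\ \epsilon_j\in\{0,1\}\Bigr\}. \]
Choose $t_n\in Y^n$ and a smaller open subgroup $Y^{n+1}$, the kernel of some projection to $T/q^{(m)}T$, with $t_n\notin D_n-D_n+Y^{n+1}$. If $y\in\sum_j\epsilon_jt_j+E_\delta$, then for almost all $n$ we have $\epsilon_n=0$ exactly when $y\in D_n+Y^{n+1}$. For $y=\pi_\delta\langle s(w_{\delta,m})\rangle_m$ this test depends only on $s$ and a finite object $o_{\delta,n}\in M_\delta$. It consists of the first $m$ terms of $\bar q$ and of $\langle w_{\delta,i}\rangle_i$, and the image of $D_n$ in $T/q^{(m)}T$. Tag $o_{\delta,n}$ with the $n$-th term of a ladder on $\delta$, and code the tagged objects by countable ordinals using a bijection in the first model. The codes form a ladder system on $S$ with $2$-uniformization. So (1) fails.

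If (1) fails, take such a ladder system. Let $p_m$ be the $m$-th prime. Cut the ladder on $\delta$ into consecutive tuples $x_{\delta,m}$ of length $p_m$. Let $G$ be generated by these tuples and elements $y_\delta,y_{\delta,m}$, subject to $p_my_{\delta,m}=y_\delta+x_{\delta,m}$. Uniformization lets us prescribe the image of $x_{\delta,m}$ in $\Z(p_m)$ for each $\delta$ and almost all $m$. The finitely many errors are corrected by the image of $y_\delta$ in $T_\Pi$. Thus $\Ext(G,T_\Pi)=0$. By Lemmas \ref{tools}(3) and \ref{sums}, $G$ is not $T_\Pi$-filtered. So (3) implies (1), and (2) trivially implies (3).
\end{proof}

This identifies the exact hypothesis for \cite[Proposition 2.2]{SS} in the case of sets of primes. That proposition is stated under $CH$, which by \cite{Sh2} is not enough. The results of \cite{SS} for $V=L$ do not depend on this point.

\section{The construction}

In this section and the next we assume $CH$. Fix a stationary, co-stationary set $S_1\subseteq\omega_1$ of limit ordinals, and put $S_k=\{\delta<\omega_k:\cf\delta=\omega_{k-1}\}$ for $k=2,3$. For $\delta\in S_k$ fix an increasing cofinal map $\nu_\delta:\omega_{k-1}\to\delta$. Let
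\[ \Lambda=S_1\times S_2\times S_3,\qquad X=\{1,2,3\}\times\omega\times\omega_1\times\omega_2\times\omega_3. \]
For $\eta=(\alpha,\beta,\gamma)\in\Lambda$ and $m<\omega$ define elements of $X$ by
\begin{align*}
x^1_{\eta,m}&=(1,m,\nu_\alpha(m),\beta,\gamma),\\
x^2_{\eta,m}&=(2,m,\alpha,\nu_\beta(\alpha),\gamma),\\
x^3_{\eta,m}&=(3,m,\alpha,\beta,\nu_\gamma(\beta)).
\end{align*}
We call $x^k_\eta=\langle x^k_{\eta,m}\rangle_m$ the \emph{$k$-th block} of $\eta$ and apply functions to it termwise. First blocks of different $\eta$ have finite intersection.

\begin{definition}
A \emph{pattern} $\mathfrak s$ consists of a coefficient group $N$ with underlying set $\omega$ and sequences $\bar q_\alpha$ $(\alpha\in S_1)$ relevant for $N$. Let $H_\alpha=\partial(N^\omega)$ be formed with $\bar q_\alpha$. A \emph{colouring} is a map $c:\Lambda\to N^\omega$. A function $s$ \emph{solves} $c$ at $\eta=(\alpha,\beta,\gamma)$ if
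\[ s(x^1_\eta)+s(x^2_\eta)+s(x^3_\eta)-c(\eta)\in H_\alpha. \]
The group $G_{\mathfrak s}$ is generated by $X$ and elements $y_{\eta,m}$, subject to
\[ q_{\alpha,m}\,y_{\eta,m+1}-y_{\eta,m}+x^1_{\eta,m}+x^2_{\eta,m}+x^3_{\eta,m}=0. \]
\end{definition}

\begin{lemma}\label{group}
The group $G_{\mathfrak s}$ is torsion-free of size $\aleph_3$ and is not $N$-filtered. If every colouring is solved everywhere by some $s:X\to N$, then $\Ext(G_{\mathfrak s},N)=0$.
\end{lemma}

\begin{proof}
The group is an extension of the free group on $X$ by a direct sum of rational groups. The relators are independent, so colourings are just the homomorphisms from the group of relators to $N$. Such a homomorphism extends exactly when the colouring has a solution.

By Lemma \ref{sums} it remains to show $\Ext(G_{\mathfrak s},N^{(\Lambda)})\ne0$. Colour $\eta$ by an element of $N^\omega\setminus H_\alpha$, placed in the $\eta$-th copy of $N$, and suppose $s:X\to N^{(\Lambda)}$ is a solution. Choose $\gamma\in S_3$ so that, whenever $x\in X$ has last entry below $\gamma$, all members of the support of $s(x)$ have last entry below $\gamma$. Next choose $\beta\in S_2$ so that for $x=(2,m,\alpha,\xi,\gamma)$ with $\xi<\beta$ they have second entry below $\beta$. Finally choose $\alpha\in S_1$ so that for $x=(1,m,\xi,\beta,\gamma)$ with $\xi<\alpha$ they have first entry below $\alpha$. Each requirement holds on a club. For $\eta=(\alpha,\beta,\gamma)$ the $\eta$-th component of $s$ vanishes on all three blocks of $\eta$, a contradiction.
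\end{proof}

Let $X^+$ be the disjoint union of $X$ and $\omega_3$. The additional points will carry a Cohen generic function.

\begin{definition}
An \emph{iteration} of length $\theta>0$ consists of patterns $\mathfrak s_l$ $(l<\theta)$, with groups $N_l$ and $H_{l,\alpha}$, posets $\PP_j$ $(j\le\theta)$, maximal antichains $A_{l,\eta}\subseteq\PP_l$ and maps $c_{l,\eta}:A_{l,\eta}\to N_l^\omega$. The posets are defined recursively as follows.

Let $p$ be a countable partial function from $j\times X^+$ to $\omega$. Call $(l,\eta)$ \emph{active} in $p$ if $p(l,x^1_{\eta,m})$ is defined for infinitely many $m$. Then $p\in\PP_j$ if, for every active $(l,\eta)$, the function $p(l,\cdot)$ is defined on all three blocks of $\eta$, $p$ includes some $a\in A_{l,\eta}$, and $p(l,\cdot)$ solves the colour $c_{l,\eta}(a)$ at $\eta$. Larger functions are stronger conditions. We write $\PP=\PP_\theta$, and $p\r l$ for the restriction to $l\times X^+$.
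\end{definition}

All models below are elementary submodels of a large $\mathcal H(\chi)$ containing the iteration and the ladders.

\begin{lemma}\label{basic}
\begin{enumerate}
\item If two conditions agree on their common domain, their union is a condition. Each $\PP_l$ is a complete subforcing of $\PP$, and $\PP$ has the $\aleph_2$-chain condition.
\item Finitely many new values may be added to a condition at will. The conditions in which a given $(l,\eta)$ is active are dense.
\item If $M$ is a model with $\omega_1\subseteq M$ and $p\in\PP$, then $p\cap M\in\PP$.
\end{enumerate}
\end{lemma}

\begin{proof}
A pair active in a finite union is active in one of the terms. Together with the $\Delta$-system lemma and $CH$, this gives (1) and the first part of (2). To activate $(l,\eta)$, extend $p\r l$ to include a member of $A_{l,\eta}$ and fill the second and third blocks arbitrarily. Then choose the missing values on the first block so that the error lies in $N_l^{(\omega)}\subseteq H_{l,\alpha}$. No other pair of level $l$ becomes active.

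For (3), if $(l,\eta)$ is active in $p\cap M$, then $l,\eta\in M$. Hence the blocks of $\eta$ lie in $M$. Since $|A_{l,\eta}|\le\aleph_1$, all its members are elements, and so subsets, of $M$.
\end{proof}

A \emph{frame} is a triple $(M_1,M_2,M_3)$ such that each $M_k$ is either empty or a model of size $\aleph_{k-1}$ having the $M_{k'}$ with $k'>k$ as elements, and $\delta_k=M_k\cap\omega_k$ is an ordinal. The frame is \emph{critical} if $\eta^*=(\delta_1,\delta_2,\delta_3)$ belongs to $\Lambda$. A \emph{square} is a family $(r^{ab})_{a,b\in\{0,1\}}$ of functions with
\[ r^{a0}\cap M_2=r^{a1}\cap M_2,\qquad r^{0b}\cap M_3=r^{1b}\cap M_3. \]
It has \emph{equal rows} if $r^{0b}=r^{1b}$ for both $b$. For four elements of a group put
\[ \Delta v^{ab}=v^{00}-v^{01}-v^{10}+v^{11}. \]

Let $V[C]$ be obtained by shooting a club $C$ through $\omega_1\setminus S_1$. This adds no countable sequences \cite{BHK}. It is only an auxiliary model: the poset $\PP$, the frames and the forcing relation remain those of $V$, and every countable object that we build from them in $V[C]$ lies in $V$.

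\begin{lemma}\label{full}
In $V[C]$ the squares of conditions of $\PP_j$ have a dense subset closed under unions of countable chains. Its members are called \emph{full}. Every square extends to a full one whose entries meet countably many given dense open subsets of $\PP_j$. If the given square has equal rows, the extension can be chosen with equal rows.
\end{lemma}

\begin{proof}
If $(r^{ab})$ is a square and $r\supseteq r^{00}$ is a condition, then Lemma \ref{basic} shows that
\[ r,\qquad r^{01}\cup(r\cap M_2),\qquad r^{10}\cup(r\cap M_3),\qquad r^{11}\cup(r\cap M_2\cap M_3) \]
is a square of conditions. By symmetry any one entry can be extended at will. Replacing $M_3$ by the universe, we see that equal rows can be maintained.

Let the height of $p$ be the supremum of all $\xi+1$ such that $p$ is defined at some $(l,(1,m,\xi,\beta,\gamma))$. Call $p$ full if its height lies in $C\cup\{0\}$ and, for every such $l,\beta,\gamma$ with $(\beta,\gamma)\in S_2\times S_3$, the pair $(l,(\alpha,\beta,\gamma))$ is active for all $\alpha\in S_1$ below the height. Consider the union of a countable chain of full conditions. If $(l,(\alpha,\beta,\gamma))$ is active in it, then $\alpha$ is at most its height, and hence smaller, since $C\cap S_1=\emptyset$. So the pair is active in a member of the chain, and the union is a full condition.

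Call a square full if its entries are. To extend a square to a full one, take $\omega$ steps. By bookkeeping, activate all the required pairs, meet the given dense sets, and infinitely often raise each height past a new point of $C$.
\end{proof}

Suppose $M_1\neq\emptyset$ and put $I=M_1\cap\theta$. A function $g:M_1\cap(\theta\times X^+)\to\omega$ is \emph{$M_1$-generic} if it includes a member of $D\cap M_1$ for each dense $D\in M_1$. If the frame is critical and $l\in I$, put
\[ u_l(g)=g(l,x^1_{\eta^*})\in N_l^\omega. \]
The next proposition says that at each level only one equation is needed to extend a square of generic functions to a square of conditions.

\begin{proposition}\label{rule}
Fix a frame with $M_1\ne\emptyset$. Let $e^{ab}$ be countable partial functions from the additional points of level $0$ to $\omega$, with domains outside $M_1\cup M_2\cup M_3$.
\begin{enumerate}
\item If the frame is not critical, then for every square $(g^{ab})$ of $M_1$-generic functions there is a square of conditions $r^{ab}\supseteq g^{ab}\cup e^{ab}$.
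\item If it is critical, there is in $V[C]$ a rule $\sigma$ assigning an element $\sigma_l\in N_l^\omega$ to $l\in I$ and $(g^{ab}\r l)$, such that the same conclusion holds whenever
\begin{equation}\label{legal}
\Delta u_l(g^{ab})-\sigma_l\in H_{l,\delta_1}
\end{equation}
for all $l\in I$. If $(e^{ab})$ and $(g^{ab}\r l)$ have equal rows, then $\sigma_l=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Work in $V[C]$ with a fixed choice function. We run through $l\in I$ and build an increasing chain of full squares, taking unions at limits. On reaching $l$ we have a full square $(r^{ab})$ in $\PP_l$ which includes $(g^{ab}\r l)$ and depends only on it. We keep the rows equal as long as those of the data are.

Call $\eta\in\Lambda$ a \emph{boundary point} if $\eta=(\delta_1,\beta,\gamma)$ with $\beta,\gamma\in M_1$. There are countably many. Extend the square so that each entry includes a member of $A_{l,\eta}$ for every boundary point $\eta$, and let $c^{ab}_\eta$ be the corresponding colour. In the critical case put $\sigma_l=\Delta c^{ab}_{\eta^*}$. If \eqref{legal} fails, we stop and let all later values of $\sigma$ be $0$.

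Now add level $l$ of $g^{ab}$, and also $e^{ab}$ if $l=0$. An active pair $(l,\eta)$ has $\eta\in M_1$ or is given by a boundary point. In the first case its requirement is met by genericity and Lemma \ref{basic}(2). For a boundary point put $v^{ab}_\eta=c^{ab}_\eta-g^{ab}(l,x^1_\eta)$. Its second and third blocks lie outside $M_1$. We must give them values whose sum is $v^{ab}_\eta$ modulo $H_{l,\delta_1}$, and we must keep a square. Note that if $k\in\{2,3\}$ and $l,\eta\in M_k$, then $v^{ab}_\eta$ depends only on the parts of $r^{ab}$ and $g^{ab}$ inside $M_k$.

Call a boundary point \emph{special} if $\beta=\delta_2$ and $\gamma\in M_2$. Elementarity gives two inequalities:
\begin{align*}
\nu_{\beta'}(\delta_1)&\ge\beta &&\text{for $\beta<\beta'$ in $M_1$ with $\beta'\in S_2$},\\
\nu_{\gamma'}(\delta_2)&\ge\gamma &&\text{for $\gamma<\gamma'$ in $M_2$ with $\gamma'\in S_3$}.
\end{align*}
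They have the following consequences.
\begin{enumerate}
\item[(a)] Distinct boundary points have disjoint second blocks, and distinct special points have disjoint third blocks.
\item[(b)] If $\eta$ is not special and its second block meets $M_k$, where $k\in\{2,3\}$, then $\eta\in M_k$.
\item[(c)] If $\eta\ne\eta^*$ is special, its third block misses $M_2$, and meets $M_3$ only if $\eta\in M_3$.
\item[(d)] In the critical case the second block of $\eta^*$ misses $M_3$, and its third block misses $M_2$.
\end{enumerate}
For special $\eta\ne\eta^*$ put $0$ on the second block and $v^{ab}_\eta$ on the third. For $\eta^*$ put $v^{a0}_{\eta^*}-v^{00}_{\eta^*}$ on the second block and $v^{0b}_{\eta^*}$ on the third. The sum is exactly right unless $ab=11$, and then the error is $\Delta v^{ab}_{\eta^*}$, which lies in $H_{l,\delta_1}$ by \eqref{legal}. Put $0$ on the remaining third blocks of boundary points. Finally, for non-special $\eta$ use the second block to make the sum exactly $v^{ab}_\eta$.

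By (a) these assignments do not conflict, and by (b)--(d) they produce a square. They preserve equal rows. Extend the result to a full square in $\PP_{l+1}$ and continue. The union of the chain is the required square.
\end{proof}

\begin{corollary}\label{proper}
The forcing $\PP$ is proper, adds no countable sequences and preserves cofinalities. For $i<\theta$ the quotient $\PP/\PP_i$ is equivalent to an iteration over $V^{\PP_i}$ with the patterns $\mathfrak s_l$ $(i\le l<\theta)$.
\end{corollary}

\begin{proof}
Proposition \ref{rule}(1) with $M_2=M_3=\emptyset$ shows that every $M_1$-generic function is included in a condition. With the chain condition this gives the first sentence. If $\mathbf G$ is $\PP_i$-generic, replace $A_{l,\eta}$ by the set of all $a\setminus(a\r i)$ with $a\in A_{l,\eta}$ and $a\r i\in\mathbf G$. Countably many members of $\mathbf G$ have a common extension in $\mathbf G$. So, by induction on the length, the conditions defined from these antichains are exactly the sets $p\setminus(p\r i)$ with $p\in\PP$ and $p\r i\in\mathbf G$.
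\end{proof}

\section{The preservation}

We now find coefficient groups for which the iteration creates no unexpected splittings.

\begin{definition}
A \emph{target} is a pair $(Y,E)$, where $Y$ is an uncountable Polish group whose open subgroups form a basis at $0$, and $E$ is a countable subgroup. A \emph{quotient map} $\tau:(Y,E)\to(Y',E')$ is a continuous epimorphism with $\tau(E)\subseteq E'$.

A family $\Y$ of targets \emph{evades} $(l,\alpha)$ if the following holds. Let $(Y,E)\in\Y$, let $U\subseteq N_l^\omega$ be an open subgroup, and let $\Phi:U\to Y$ be a continuous homomorphism with $\Phi(U\cap H_{l,\alpha})\subseteq E$. Then $\tau\Phi$ vanishes on an open subgroup for some quotient map $\tau$ onto a member of $\Y$.

A countable coefficient group $N$ is \emph{protected} if, for every countable model $M\ni N$ with $\alpha=M\cap\omega_1\in S_1$, some family evades all $(l,\alpha)$ with $l\in M\cap\theta$ and contains all targets $(\widehat N_{\bar q},E)$ as in Lemma \ref{piece}.
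\end{definition}

The following lemma is a form of the Ulam stability studied by Bergfalk, Lupini and Panagiotopoulos \cite[Section 4]{BLP}. We include the short proof.

\begin{lemma}\label{lift}
Let $(Y,E)$ be a target, $U$ an open subgroup of $N_l^\omega$, and $\varphi:U\to Y/E$ a homomorphism such that $\{(t,y):y\in\varphi(t)\}$ is analytic. Then on some open subgroup $\varphi$ lifts to a continuous homomorphism into $Y$.
\end{lemma}

\begin{proof}
By the Jankov--von Neumann theorem $\varphi$ has a Baire measurable lifting $\psi$. The expression $\psi(s+t)-\psi(s)-\psi(t)$ takes countably many values. So it is constant on a comeagre subset of some $(s_0+U')\times(t_0+U')$, with $U'$ an open subgroup. Let $v\in U'$. Comparing $(s+v,t)$ with $(s,t+v)$ gives
\[ \psi(s+v)-\psi(s)=\psi(t+v)-\psi(t) \]
for comeagre many $(s,t)$. By the Kuratowski--Ulam theorem the left side has a constant value $\Phi(v)\in\varphi(v)$ for comeagre many $s\in s_0+U'$. The map $\Phi$ is additive and Baire measurable, hence continuous.
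\end{proof}

\begin{theorem}[$CH$]\label{preserve}
Let $N$ be protected, and let $G$ be a torsion-free group of size at most $\aleph_3$ which is not $N$-filtered. Then $\PP$ forces $\Ext(G,N)\ne0$.
\end{theorem}

\begin{proof}
If $G$ has an obstruction, it keeps it. So assume it has none. Since finite groups have no relevant sequences, $N$ is infinite, and we take its underlying set to be $\omega$. Write $G=F/K$ with $F$ free of rank at most $\aleph_3$. Fix a basis of $F$, and a basis of $K$ indexed by ordinals below $\omega_3$. The generic values at the additional points of level $0$ define a homomorphism $\dot e:K\to N$. Suppose that $p_0$ forces $\dot s:F\to N$ to be a homomorphism extending $\dot e$.

\smallskip\noindent\emph{Step 1: a frame.}
We find a frame, whose non-empty members contain all these data, such that for $F_0=\sum_k(F\cap M_k)$ the group $F/(K+F_0)$ is torsion-free and has an obstruction.

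Start with $G'=G$. Let $G''\subseteq G'$ be a subgroup of least size which is not $N$-filtered. If it is countable, it has an obstruction and we stop. If $|G''|=\aleph_k$ with $k\ge1$, take a continuous $\in$-chain $\langle M^\xi:\xi<\omega_k\rangle$ of models of size $\aleph_{k-1}$. Let them contain everything chosen so far and meet $\omega_k$ in ordinals. By minimality $G''\cap M^0$ is $N$-filtered, so some $(G''\cap M^{\xi+1})/(G''\cap M^\xi)$ is not. This factor has size less than $\aleph_k$ and embeds into the torsion-free group $G'/(G'\cap M^\xi)$. Put $M_k=M^\xi$, replace $G'$ by this quotient and repeat. The index $k$ decreases each time. Unused members of the frame are empty, and at least one is used.

\smallskip\noindent\emph{Step 2: an equation.}
The group $F_0$ is spanned by basis elements. Apply Lemma \ref{piece} with $K'=K+F_0$, and write
\[ z_m=k_m+w^1_m+w^2_m+w^3_m,\qquad w^k_m\in F\cap M_k, \]
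where $k_m\in K$ involves only basis elements outside $M_1\cup M_2\cup M_3$. Here $w^k_m=0$ if $M_k$ is empty. Let $d:K'\to N$ vanish on $F_0$. Let $e^{11}$ prescribe that $\dot e$ agrees with $d$ on the basis elements occurring in the $k_m$, and let the other three $e^{ab}$ prescribe the value zero there. For $M_1$-generic $g$ let $\Theta(g)$ be the value that $g$ gives to $\pi\langle\dot s(w^1_m)\rangle_m$.

Suppose that the $M_1$-generic functions $g^{ab}$ include $p_0$, and that $(g^{ab}\cup e^{ab})$ extends to a square of conditions. Then
\begin{equation}\label{key}
\Delta\Theta(g^{ab})+\rho(d)\in E.
\end{equation}
To see this, choose for $k=2,3$ maximal antichains in $M_k$ deciding the values $\dot s(w^k_m)$. By Lemma \ref{full} we may assume that every entry of the square includes a member of each of them. These members are subsets of $M_k$. So the values of $\dot s(w^2_m)$ depend only on $a$, and those of $\dot s(w^3_m)$ only on $b$. Each entry decides $\pi\langle\dot s(z_m)\rangle_m$, and the value lies in $E$ by Lemma \ref{piece}(1). In the alternating sum the contributions of $w^2$ and $w^3$ cancel, which gives \eqref{key}.

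By Lemma \ref{piece}(2) we can choose $d$ with $\rho(d)\notin E$. If $M_1=\emptyset$, the same computation for the square $(p_0\cup e^{ab})$ gives a contradiction. If $M_1\ne\emptyset$ and the frame is not critical, take all four $g^{ab}$ equal and use Proposition \ref{rule}(1). So the frame is critical. From now on we argue in $V[C]$, and $\sigma^d$ denotes the rule for $(e^{ab})$.

\smallskip\noindent\emph{Step 3: positions.}
Fix an $M_1$-generic $g^*\supseteq p_0$, put $W=M_2\cup M_3$, and let
\[ Q=\{p\in\PP\cap M_1:p\cap W\subseteq g^*\}. \]
For every dense $D\in M_1$ the set $D\cap Q$ is dense in $Q$. Indeed, let $p\in Q$. Consider the conditions which are incompatible with $p\cap W$, or include $p'\cap W$ for some $p'\in D$ extending $p$. They form a dense set: if $r\supseteq p\cap W$, extend $p\cup(r\cap W)$ to some $p'\in D$ and take $r\cup(p'\cap W)$. This dense set belongs to $M_1$, and $g^*$ must realize the second alternative.

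For $j\in J=I\cup\{\theta\}$ put $Q_j=\{p\r j:p\in Q\}$. If $r\in Q_j$ extends $p\r j$, then $r\cup p\in Q$.

Call $p\in Q$ \emph{$(j,\tau)$-splitting}, for a quotient map $\tau$ defined on $(\widehat N_{\bar q},E)$, if it has extensions $p',p''\in Q$ with $p'\r j=p''\r j$ which force $\tau\pi\langle\dot s(w^1_m)\rangle_m$ into different cosets of some open subgroup. No condition is $(\theta,\tau)$-splitting. Let $\Y$ witness protection for $M_1$. Choose $j\in J$ \emph{least} such that some $p\supseteq p_0$ in $Q$ is not $(j,\tau)$-splitting for some $\tau$ onto a target $(Y,E')\in\Y$. Fix such $p$ and $\tau$.

Take a countable elementary submodel $M^*$ containing all these objects. A function is \emph{$Q_i$-generic} if it is the union of a filter on $Q_i$ meeting all dense sets in $M^*$. A $Q_i$-generic function including $p'\r i$ extends to a $Q$-generic function including $p'$. Any four $Q$-generic functions are $M_1$-generic and form a square, since they agree with $g^*$ on $W$. We note two consequences of the choice of $j$.
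\begin{enumerate}
\item[(A)] For $Q$-generic $g\supseteq p$ the value $\tau\Theta(g)$ depends only on $g\r j$. We denote it by $\Theta'(g\r j)$. If $p'\supseteq p$ decides this value modulo an open subgroup and $p'\r j\subseteq g$, then the decision is correct.
\item[(B)] If $i<j$, $h$ is $Q_i$-generic, $p'\supseteq p$ and $p'\r i\subseteq h$, then $p'$ has two extensions as in the definition of splitting whose common restriction to $i$ is included in $h$.
\end{enumerate}
For (A), two conditions deciding different values could be given the same restriction to $j$. For (B), minimality of $j$ makes the set of such common restrictions dense below $p'\r i$.

For $l\in I$ and $p'\in Q$ let $[p']_l$ be the set of $u\in N_l^\omega$ agreeing with the values $p'(l,x^1_{\eta^*,m})$ that are defined. Only finitely many are, because $p'\in M_1$ and the ladder $\nu_{\delta_1}$ is cofinal in $\delta_1$. So $[p']_l$ is a coset of an open subgroup.
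\begin{enumerate}
\item[(C)] Let $h$ be $Q_l$-generic and $p'\r l\subseteq h$. Then comeagre many $u\in[p']_l$ equal $u_l(g)$ for some $Q_{l+1}$-generic $g\supseteq h\cup p'\r(l+1)$.
\end{enumerate}
Indeed, the points $x^1_{\eta^*,m}$ lie in $M_1\setminus W$, so finitely many values on them can be added freely within $Q$. Let $r\in Q_{l+1}$ have $r\r l\subseteq h$, and let $D\in M^*$ be dense in $Q_{l+1}$. Then the union of the sets $[r']_l$, over $r'\in D$ with $r'\supseteq r$ and $r'\r l\subseteq h$, is dense and open in $[r]_l$. If $u$ avoids the countably many resulting nowhere dense sets, we can build $g$ in $\omega$ steps.

Given $d$, a \emph{position at $i$} is a family of four $Q_i$-generic functions satisfying \eqref{legal} for $\sigma^d$ at all $l\in I\cap i$.
\begin{enumerate}
\item[(D)] Let $i\le i'$ be in $J$, let $(g^{ab})$ be a position at $i$, and let $p^{ab}\in Q$ satisfy $p^{ab}\r i\subseteq g^{ab}$. Then the position extends to one at $i'$ whose entries include $p^{ab}\r i'$.
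\end{enumerate}
We prove this by induction on $i'$. Consider the step from $l$ to $l+1$. As $H_{l,\delta_1}$ is dense, there is $v\in\sigma^d_l+H_{l,\delta_1}$ such that
\[ \Bigl\{(u^{ab})\in\prod_{a,b}[p^{ab}]_l:\Delta u^{ab}=v\Bigr\} \]
is non-empty. The four projections of this Polish space are open maps. So it has a point whose coordinates all lie in the comeagre sets of (C). If $i'$ is a limit, choose $i=i_0<i_1<\cdots$ cofinal in $I\cap i'$. At stage $n$ extend each $p^{ab}$ so that $p^{ab}\r i'$ lies in the $n$-th dense subset of $Q_{i'}$, keeping $p^{ab}\r i_n$ inside the current position. Then use the induction hypothesis to reach $i_{n+1}$.

By (D), Proposition \ref{rule}(2) and \eqref{key}, every position at $j$ whose entries include $p\r j$ satisfies
\begin{equation}\label{key2}
\Delta\Theta'(g^{ab})+\tau\rho(d)\in E'.
\end{equation}

\smallskip\noindent\emph{Step 4: no value of $j$ is possible.}
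If $j=0$, then \eqref{key2} gives $\tau\rho(d)\in E'$ for every $d$. This contradicts Lemma \ref{piece}(2), since $Y$ is uncountable. In the other cases we take $d=0$.

Let $j$ be a limit. List $E'=\{\varepsilon_n:n<\omega\}$ and repeat the limit construction in (D), starting from $p^{ab}=p$. At stage $n$ also split $p^{11}$ by (B), and let the other three conditions decide the value modulo the same open subgroup. One of the two choices for $p^{11}$ makes the alternating sum differ from $\varepsilon_n$. Keep that one. By (A), the resulting position at $j$ violates \eqref{key2}.

Finally let $j=l+1$, and write $[p]_l$ as a coset of the open subgroup $U$. Call $(g,g')$ a \emph{pair} if both functions are $Q_j$-generic, include $p\r j$, and satisfy $g\r l=g'\r l$. Two pairs $(g^{00},g^{10})$ and $(g^{01},g^{11})$ form a family with equal rows below $l$. So $\sigma^0$ vanishes at all levels up to and including $l$, and the family is a position as soon as $\Delta u_l(g^{ab})\in H_{l,\delta_1}$. By \eqref{key2} the formula
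\[ \varphi\bigl(u_l(g)-u_l(g')\bigr)=\Theta'(g)-\Theta'(g')+E'\qquad\text{for pairs }(g,g') \]
therefore gives a well-defined map which vanishes on $U\cap H_{l,\delta_1}$. By (C) it is defined on all of $U$. It is additive, because (C) provides three functions with the same restriction to $l$ and any prescribed differences in $U$. The $Q_j$-generic functions form a Polish space on which $u_l$ is continuous, and $\Theta'$ is continuous where defined. So Lemma \ref{lift} gives a continuous lifting $\Phi$ on an open subgroup.

Since $\Y$ evades $(l,\delta_1)$, there is a quotient map $\tau'$ onto some $(Y'',E'')\in\Y$ such that $\tau'\Phi$ vanishes on an open subgroup $U''$. Add finitely many values to $p$ to get $p_1$ with $[p_1]_l$ inside a coset of $U''$. Then every pair whose members include $p_1\r j$ satisfies
\begin{equation}\label{last}
\tau'\Theta'(g)-\tau'\Theta'(g')\in E''.
\end{equation}
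But by minimality of $j$ every extension of $p_1$ is $(l,\tau'\tau)$-splitting. Choose a $Q_l$-generic $h\supseteq p_1\r l$ which also meets the countably many dense sets needed for (B) with $\tau'\tau$ in place of $\tau$. Build $g$ and $g'$ over $h$ in $\omega$ steps, starting from $p_1$. At step $n$ meet the $n$-th dense set and, as in the limit case, make the difference avoid the $n$-th element of $E''$. This contradicts \eqref{last}.
\end{proof}

\section{The characterization}

Assume $V=L$. Let $A\subseteq\Pi$ and an admissible $\I$ be given, and decide whether $\B(\Z)$ is to hold. For $f\notin\I$ the family $\{P:f|P\in\I\}$ is a proper ideal on $\Pi$ containing the finite sets and $\Pi\setminus\supp f$. List it in type $\omega_1$. For $\alpha\in S_1$ choose an infinite $P^f_\alpha\subseteq\supp f$ almost disjoint from the first $\alpha$ members of the list. We use the following patterns:
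\begin{enumerate}
\item for each $p\notin A$, the group $B_p$ with all $\bar q_\alpha$ constantly $p$;
\item for each $f\notin\I$, the group $T_f$ with $\bar q_\alpha$ enumerating $P^f_\alpha$;
\item if $\B(\Z)$ is to fail, the group $\Z$ with all $\bar q_\alpha$ constantly $2$.
\end{enumerate}
Call $N$ \emph{good} if it is a countable torsion group with $u(N)\subseteq A$ and $f_N\in\I$, or if $N=\Z$ and $\B(\Z)$ is to hold.

\begin{lemma}\label{good}
Good groups are protected in every iteration using these patterns. This remains true in extensions with the same countable sequences.
\end{lemma}

\begin{proof}
Let $M$ and $\alpha$ be as in the definition of protection. If $N=\Z$, let $\Y$ consist of all targets with $E$ finitely generated. If $N$ is torsion, let $\Y$ consist of the targets with $E$ torsion and $Y$ of one of two forms. Either $Y$ is the $p$-adic completion of $N$ for some $p\in u(N)$. Or $Y=\prod_{p\in R}Y_p$, where $R$ is infinite, the $Y_p$ are non-zero countable $\Z(p)$-spaces, and
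\begin{equation}\label{growth}
\dim Y_p>nf(p)\quad\text{for almost all }p\in R\cap P^f_\alpha
\end{equation}
for every $n\geq1$ and every pattern in $M$ of the second kind, with function $f$.

We check that $\Y$ contains the targets of Lemma \ref{piece}. Only the case $Y=\prod_{p\in R}N/pN$ with $R\subseteq\supp f_N$ needs proof. The set $Z=\{p:1\le f_N(p)\le nf(p)\}$ satisfies $f|Z\preceq f_N$, so $f|Z\in\I$. Hence $Z$ is almost disjoint from $P^f_\xi$ for all large $\xi$. Since $Z\in M$, this includes $\xi=\alpha$, and \eqref{growth} follows.

Now let $l\in M$ and let $\Phi:U\to Y$ be as in the definition of evasion, for some $(Y,E)\in\Y$. Write $q_m$ for the primes of $\mathfrak s_l$ at $\alpha$, and $[a]_m$ for the sequence with $a\in N_l$ in place $m$ and zeros elsewhere. The continuous homomorphism $\Phi\partial$ has countable image, so its kernel is open. Since $\partial[a]_{m+1}=q_m[a]_m-[a]_{m+1}$, there is $m_0$ such that, with $\Psi(a)=\Phi[a]_{m_0}$,
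\[ \Phi[a]_m=q_{m_0}\cdots q_{m-1}\Psi(a)\qquad(m\ge m_0). \]
Here $\Psi:N_l\to E$ is a homomorphism. One of $N_l$ and $E$ is torsion, so $\Psi(N_l)$ is torsion. The displayed elements tend to $0$ inside a finite cyclic group. Hence the order of $\Psi(a)$ divides one of the products $q_{m_0}\cdots q_{m-1}$.

If $\Psi(N_l)$ is bounded, then one product serves for all $a$. In that case $\Phi$ vanishes on an open subgroup, and $\tau$ may be the identity. This covers all cases but one:
\begin{itemize}
\item If $N=\Z$ or $N_l=\Z$, the group $\Psi(N_l)$ is finite.
\item If $N_l=B_p$, then $p\notin u(N)$, so the $p$-torsion of $Y$ is annihilated by $p$.
\item If $N_l=T_f$ and $Y$ is a $p$-adic completion, then $p\Psi(N_l)=0$.
\end{itemize}

In the remaining case $N_l=T_f$ and $Y=\prod_{p\in R}Y_p$. The $p$-component $V_p\subseteq Y_p$ of $\Psi(N_l)$ has dimension at most $f(p)$ and is zero for $p\notin P^f_\alpha$. By \eqref{growth}, after removing finitely many primes from $R$ we have $\dim Y_p/V_p\ge\frac12\dim Y_p$. So $\prod Y_p/V_p$, with the image of $E$, belongs to $\Y$. The projection onto it annihilates the $\Phi$-image of every sequence vanishing below $m_0$.
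\end{proof}

\begin{theorem}[$V=L$]\label{main}
For a class $\mathfrak B$ of countable torsion groups the following are equivalent.
\begin{enumerate}
\item There are $A\subseteq\Pi$ and an admissible $\I$ such that $\mathfrak B$ consists of the countable torsion groups $T$ with $u(T)\subseteq A$ and $f_T\in\I$.
\item In some forcing extension with the same cardinals and countable sequences, $\mathfrak B$ is the class of countable torsion groups satisfying $\B(T)$, and all Whitehead groups are free.
\item The same holds in some such extension containing a non-free Whitehead group.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{necessary} gives (1) from either (2) or (3). The sets $A$ and $\I$ that it provides lie in $L$, as they can be read off from $\mathfrak B$.

Assume (1) and take the patterns above. If there are none, $L$ itself is the required model. Otherwise build an iteration of length $\omega_4$. Each $\PP_l$ with $l<\omega_4$ has size at most $\aleph_3$. By the chain condition and Corollary \ref{proper}, every colouring in the final model is named by antichains of some $\PP_l$. There are $\aleph_4$ such names, so by bookkeeping each is used, together with its pattern, at some level.

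In the extension $S_1$ is still stationary, and all colourings have solutions by Lemma \ref{basic}(2). By Lemma \ref{group}, $\B(N)$ fails for the coefficient group $N$ of each pattern. By Proposition \ref{necessary} it fails for each countable torsion group outside $\mathfrak B$.

The extension satisfies $\Diamond(S)$ for every stationary subset $S$ of a regular $\lambda\ge\omega_4$, by the usual argument. Namely, $\PP$ has size $\aleph_4$ and the $\aleph_2$-chain condition, so guessing names preserves $\Diamond^*(\omega_4)$ and $\Diamond(S)$ for $S\in L$. The former settles $\lambda=\omega_4$. For $\lambda>\omega_4$ every stationary set contains a stationary set from $L$.

Let $N$ be good and let $G$ be a torsion-free group in the extension with $\Ext(G,N)=0$. We show by induction on $\lambda=|G|$ that $G$ is $N$-filtered.

If $\lambda\le\aleph_3$, a copy of $G$ lies in $L^{\PP_i}$ for some $i<\omega_4$. That model satisfies $CH$, and $S_1$ is stationary and co-stationary in it. By Corollary \ref{proper}, Lemma \ref{good} and Theorem \ref{preserve}, $G$ is $N$-filtered there. It remains so by Lemma \ref{baer}.

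If $\lambda$ is singular, use Lemma \ref{tools}(2). If $\lambda\ge\aleph_4$ is regular, choose a $\lambda$-filtration by pure subgroups such that $\Ext(G_{\alpha+1}/G_\alpha,N)\ne0$ whenever some $\Ext(G_\beta/G_\alpha,N)\ne0$. By Lemma \ref{tools}(3) these $\alpha$ avoid a club. The induction hypothesis applies to the factors along that club.
\end{proof}

Thus Proposition \ref{necessary} lists all restrictions on the countable instances of Baer's problem, and Whitehead's problem adds none. The two extreme choices give the independence announced in the title.

\begin{corollary}
If $ZFC$ is consistent, then so is each of the following, together with $CH$.
\begin{enumerate}
\item Every Whitehead group is free, but $\B(T)$ fails for every countable torsion group $T$ which is not cotorsion. Moreover, some non-free torsion-free group $G$ of size $\aleph_3$ satisfies $\Ext(G,T)=0$ for all countable torsion groups $T$.
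\item There is a non-free Whitehead group, but $\B(T)$ holds for all torsion groups $T$ of all cardinalities.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1) take $A=\emptyset$ and let $\I$ consist of the functions of finite support. Let $G=G_{\mathfrak s}$ for the pattern of $B_2$. A countable torsion group is the direct sum of an image of $B_2$ and a $2$-divisible group. For the latter $\partial$ is onto, so every colouring is solved. Hence $\Ext(G,T)=0$.

For (2) take $A=\Pi$ and let $\I$ contain all functions. Then $\B(T^\circ)$ holds for every torsion group $T$, and it implies $\B(T)$ by Lemma \ref{baer}.
\end{proof}

\begin{corollary}[$V=L$]
For countable torsion groups $T$ and $T'$, the implication $\B(T)\Rightarrow\B(T')$ holds in all forcing extensions if and only if $u(T')\subseteq u(T)$ and $f_{T'}\preceq f_T$.
\end{corollary}

\begin{proof}
The condition suffices by Proposition \ref{necessary}. For necessity apply Theorem \ref{main} to $A=u(T)$ and $\I=\{f:f\preceq f_T\}$.
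\end{proof}

For instance, the solution from $L$ can be correct for $\bigoplus_p\Z(p)^{(p)}$ and wrong for $\bigoplus_p\Z(p)$, although both groups are paired with the same countable groups $G$. Finally, we obtain the counterpart of the realization theorem in \cite{SS}.

\begin{corollary}[$V=L$]
Let $\mathcal J$ be an ideal on $\Pi$ containing the finite sets. There is a forcing extension with the same cardinals and reals in which all Whitehead groups are free, and $\B(T_P)$ holds if and only if $P\in\mathcal J$.
\end{corollary}

\begin{proof}
The set $\{f:\supp f\in\mathcal J\}$ is admissible.
\end{proof}

\end{document}
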